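\documentclass{amsart}
\usepackage{amsthm}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\set}{\leftarrow}

\begin{document}

\title[Hiring with a Countdown]{Hiring with a Countdown:\\ A Short Proof for Concurrent Employment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A position has to be staffed during $n$ time steps. Each step brings one applicant, whose cost per step is drawn independently from a known distribution and who can be hired on the spot for an irrevocable duration. Contracts may overlap. Disser et al.\ proved that this problem admits a competitive ratio of $6.052$ for arbitrary distributions and of $2.965$ for uniform distributions. We give a short proof of both statements with a single algorithm, whose only memory is a countdown. The proof rests on one induction and needs no recurrences to be solved, no linear programming, and no separate treatment of small~$n$. It also improves the ratios to $e+1/e<3.087$ and $e<2.719$, respectively, for every~$n$.
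\end{abstract}

\keywords{online algorithm, prophet inequality, concurrent employment, Markov chain}

\maketitle

\section{Introduction}

Prophet inequalities compare a decision maker who sees random offers one at a time with a prophet who sees them all in advance. When a single reward is to be selected, the decision maker can secure half of the prophet's expected value (cf.~Krengel and Sucheston~\cite{krengel}). When a single cost is to be selected, no constant factor is possible, even for i.i.d.\ offers (cf.~Esfandiari et al.~\cite{esfandiari}).

Disser et al.~\cite{disser} discovered that constant factors return when costs accrue over time. In their model, a firm must keep a position staffed for $n$ steps. It meets one applicant per step, learns the applicant's cost, and commits to a contract length at once. A long contract buys time to wait for a cheap successor, but it must still be paid after the successor has started. The main theorem of~\cite{disser} says that, for i.i.d.\ costs from any known distribution, the firm can stay within a constant factor of the prophet. The purpose of this paper is to prove this theorem in a simpler way.

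\subsection{Results and Outline}

In \S~\ref{sec:algorithm}, we describe an algorithm that keeps a real-valued countdown~$r$. It hires an applicant whose cost has quantile $u$ if $u\le 1/r$, and then resets the countdown to $\ell(u)=e^{1-u}/u$. The function $\ell$ is chosen so that, after the first step, the expected number of visits of the countdown to any interval is at most the length of that interval. Given this fact, the time bought from expensive applicants is bounded by integrating $-\ell'$.

In \S~\ref{sec:uniform}, we deduce that the algorithm is strictly $e$-competitive for uniform distributions. In \S~\ref{sec:arbitrary}, a one-line comparison with the prophet shows that it is strictly $(e+2)$-competitive for arbitrary distributions. These two results imply the bounds $2.965$ and $6.052$ of~\cite{disser}. A few additional lines lower $e+2$ to $e+1/e$. The induction that counts the visits of the countdown is given in \S~\ref{sec:markov}. No result of earlier papers is used in the proofs.

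\subsection{Related Work}

The algorithms of Disser et al.~\cite{disser} halve and double a threshold. Their analysis compares a Markov chain having two states per threshold with a homogeneous chain, and solves recurrences for the latter. The uniform case is completed by numerical checks, and the general case by a lower bound on the offline optimum that takes several pages. The same paper contains lower bounds, and results on unknown distributions, unknown~$n$, and limited concurrency. Those are separate theorems, which we do not revisit.

Recently, Chi and Perez-Salazar~\cite{chi} analyzed a parameterized family of algorithms with quantile thresholds and search durations by linear programming duality. For uniform distributions, they obtained the ratio $2.945$ for all $n$ and $2.908$ as $n\to\infty$. For arbitrary distributions, they obtained $4.179$ as $n\to\infty$ from an infinite-dimensional linear program, together with a lower bound of about $2.472$. To our knowledge, these are the best previous bounds.

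Several of our ingredients come from~\cite{disser}: quantile thresholds that are relaxed as a contract runs out, contract lengths roughly inversely proportional to the quantile, and the idea of counting visits of a Markov chain. The formula for the offline optimum appears in both~\cite{disser} and~\cite{chi}. Comparing an algorithm with the prophet at each level separately is a common technique, see, e.g., Correa et al.~\cite{correa}. The induction in \S~\ref{sec:markov} is the classical way to bound expected visits by an excessive measure (cf.~Kemeny et al.~\cite{kemeny}). What is new is the countdown rule, for which Lebesgue measure does this job, and the resulting analysis.

\section{Preliminaries}
\label{sec:prelim}

The costs $x_1,\dots,x_n\ge 0$ are i.i.d.\ with distribution function $F$, and both $n$ and $F$ are known. After seeing $x_1,\dots,x_i$, an online algorithm chooses an integer $t_i\ge 0$ and pays $t_ix_i$ to cover the steps $i,\dots,i+t_i-1$. All steps $1,\dots,n$ must be covered. We write $\ALG_n=\sum_i t_ix_i$ for the total cost. The prophet always employs the cheapest applicant so far and pays $\OPT_n=\sum_{i=1}^n\min_{j\le i}x_j$. An algorithm is \emph{strictly $c$-competitive} if $\E[\ALG_n]\le c\,\E[\OPT_n]$ for all~$n$. We let $a^+=\max\{a,0\}$ and denote indicator variables by~$\chi$.

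The \emph{quantile} of applicant $i$ is $u_i=F(x_i)$. If $F$ has atoms, we instead draw $u_i$ uniformly from $[F(x_i-),F(x_i)]$. In either case, $u_1,\dots,u_n$ are independent and uniform on $(0,1)$, and for each $y$ the events $x_i>y$ and $u_i>F(y)$ agree almost surely. For $q\in[0,1]$, let
\[
A(q)=\E\Bigl[\sum_{i=1}^n t_i\,\chi_{u_i>q}\Bigr]
\qquad\text{and}\qquad
S_n(q)=\sum_{i=1}^n(1-q)^i .
\]
These are the expected amounts of time that the algorithm and the prophet buy from applicants with quantile above~$q$. It suffices to compare these two functions.

\begin{proposition}
\label{pro:levels}
We have $\E[\ALG_n]=\int_0^\infty A(F(y))\intd y$ and $\E[\OPT_n]=\int_0^\infty S_n(F(y))\intd y$.
\end{proposition}

\begin{proof}
Apply $x=\int_0^\infty\chi_{x>y}\intd y$ to each $x_i$ and to each $\min_{j\le i}x_j$, and take expectations. For the minimum, note that $\Prob[\min_{j\le i}x_j>y]=(1-F(y))^i$.
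\end{proof}

\section{A Countdown Algorithm}
\label{sec:algorithm}

The function $\ell(u)=e^{1-u}/u$ decreases from $\ell(0):=\infty$ to $\ell(1)=1$. It satisfies
\begin{equation}
\label{eq:ode}
-\ell'(u)=\Bigl(1+\frac1u\Bigr)\ell(u),
\end{equation}
and, since $e^{1-u}\le u+e(1-u)$ by convexity,
\begin{equation}
\label{eq:chord}
\ell(u)-1\le e\,\frac{1-u}{u}.
\end{equation}
Algorithm~\ref{alg:countdown} uses $\ell$ to set both the contract lengths and the countdown.

\begin{algorithm}[ht]
\caption{The countdown algorithm.}
\label{alg:countdown}
$r\set 0$\;
\For{$i\set 1,\dots,n$}{
  \If{$r\cdot u_i\le 1$}{
    $r\set\ell(u_i)$\;
    hire applicant $i$ for $\min\{\lfloor r\rfloor,\,n-i+1\}$ steps\;
    \lIf{$r\ge n$}{\textbf{stop}}
  }
  $r\set r-1$\;
}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:countdown} covers every step.
\end{lemma}

\begin{proof}
The first applicant is hired, and a step with a hire is covered because $\ell\ge 1$. Suppose that applicant $i$ is rejected, and let $j<i$ be the most recent hire. Then $r=\ell(u_j)-(i-j)>1/u_i>1$. Hence $\lfloor\ell(u_j)\rfloor\ge i-j+1$, and applicant $j$ covers step~$i$. If the algorithm stops, its last contract runs through step~$n$.
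\end{proof}

The next lemma says that the quantiles of the hired applicants have density at most $1+1/u$. It is proved in \S~\ref{sec:markov}.

\begin{lemma}
\label{lem:density}
For every measurable function $g\ge0$,
\[
\E\Bigl[\sum_{i\text{ hired}}g(u_i)\Bigr]\le\int_0^1 g(u)\Bigl(1+\frac1u\Bigr)\intd u .
\]
\end{lemma}

Let $\theta\in(0,1]$ be given by $\ell(\theta)=n$, that is, $n\theta=e^{1-\theta}$. All of our guarantees follow from one estimate.

\begin{lemma}
\label{lem:tail}
For all $q\in[0,1]$, we have $A(q)\le\min\{\ell(q),n\}-1+n(1-q/\theta)^+$. In particular, $A(q)\le 2n$.
\end{lemma}

\begin{proof}
Let $p=\max\{q,\theta\}$. By Lemma~\ref{lem:density} and~\eqref{eq:ode}, the hires with quantile above $\theta$ contribute to $A(q)$ at most
\[
\int_p^1\ell(u)\Bigl(1+\frac1u\Bigr)\intd u=\ell(p)-\ell(1)=\min\{\ell(q),n\}-1 .
\]
There is at most one hire with quantile at most $\theta$, because such a hire stops the algorithm. Its contract has length at most~$n$. Conditioned on this hire occurring in step $i$ and on $u_1,\dots,u_{i-1}$, the quantile $u_i$ is uniform on an interval $(0,\theta')$ with $\theta'\le\theta$. It therefore exceeds $q$ with probability at most $(1-q/\theta)^+$.
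\end{proof}

\section{Uniformly Distributed Costs}
\label{sec:uniform}

For uniform costs, we only have to integrate the bound of Lemma~\ref{lem:tail}.

\begin{theorem}
\label{thm:uniform}
Algorithm~\ref{alg:countdown} is strictly $e$-competitive for the uniform distribution on any interval $[a,b]$ with $0\le a<b$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:levels},
\[
\E[\ALG_n]=aA(0)+(b-a)\int_0^1A(q)\intd q,
\qquad
\E[\OPT_n]=an+(b-a)\sum_{i=1}^n\frac1{i+1}.
\]
As $A(0)\le 2n\le en$, it remains to bound the integral. For $s\ge1$, inequality~\eqref{eq:chord} shows that $\ell(q)>s$ implies $q<e/(s+e-1)$. Writing $\min\{\ell(q),n\}-1=\int_1^n\chi_{\ell(q)>s}\intd s$ in Lemma~\ref{lem:tail}, we obtain
\[
\int_0^1A(q)\intd q\le\frac{n\theta}{2}+e\int_1^n\frac{\mathrm{d}s}{s+e-1}\le\frac e2+e\sum_{i=2}^n\frac1{i+1}=e\sum_{i=1}^n\frac1{i+1}.
\]
The second inequality uses $n\theta\le e$ and the Cauchy--Schwarz estimate
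\[
\Bigl(\int_{i-1}^i\frac{\mathrm{d}s}{s+e-1}\Bigr)^{2}\le\int_{i-1}^i\frac{\mathrm{d}s}{(s+e-1)^2}=\frac1{(i+e-2)(i+e-1)}\le\frac1{(i+1)^2},
\]
in which the last step holds because $2e-3>2$ and $(e-2)(e-1)>1$.
\end{proof}

\section{Arbitrary Distributions}
\label{sec:arbitrary}

By Proposition~\ref{pro:levels}, the algorithm is strictly $c$-competitive for every distribution if $A(q)\le c\,S_n(q)$ for all $q\in[0,1]$. For $c\ge2$, this holds at both endpoints, since $A(0)\le 2n=2S_n(0)$ and $A(1)=0$. Throughout this section, we therefore fix $q\in(0,1)$ and write $z=1-q$ and $L=\ell(q)$. We first eliminate $\theta$ from Lemma~\ref{lem:tail}.

\begin{lemma}
\label{lem:square}
We have $A(q)\le L-1-\bigl((L-n)^+\bigr)^2/L$.
\end{lemma}

\begin{proof}
If $L\le n$, then $q\ge\theta$ and this is Lemma~\ref{lem:tail}. Otherwise $q<\theta$, so that $qL=e^{1-q}\ge e^{1-\theta}=n\theta$. Thus $q/\theta\ge n/L$, and Lemma~\ref{lem:tail} gives
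\[
A(q)\le 2n-1-n^2/L=L-1-(L-n)^2/L.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:arbitrary}
Algorithm~\ref{alg:countdown} is strictly $(e+2)$-competitive for every distribution.
\end{theorem}

\begin{proof}
We know that $A(q)\le 2n$, and Lemma~\ref{lem:square} and~\eqref{eq:chord} give $A(q)\le ez/q$. Since $S_n(q)=(1-z^n)z/q$ and $S_n(q)\ge nz^n$, averaging the two bounds yields
\[
A(q)\le(1-z^n)\cdot\frac{ez}{q}+z^n\cdot 2n\le(e+2)\,S_n(q).\qedhere
\]
\end{proof}

Since $e<2.965$ and $e+2<6.052$, Theorems~\ref{thm:uniform} and~\ref{thm:arbitrary} contain the guarantees of~\cite{disser} for known distributions. Keeping the square in Lemma~\ref{lem:square} gives a better constant.

\begin{theorem}
Algorithm~\ref{alg:countdown} is strictly $(e+1/e)$-competitive for every distribution.
\end{theorem}

\begin{proof}
Let $c=e+1/e$ and $f_m=L-1-((L-m)^+)^2/L$. For $m\ge1$, put $w=(L-m)^+$. Then $(L-m+1)^+\le w+1$ and $z(w+1)^2-w^2=z/q-q(w-z/q)^2\le z/q$. With $qL=e^z$, this implies
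\[
f_m-zf_{m-1}\le q(L-1)+\frac{z}{qL}=z\Bigl(1+e^{-z}+\int_0^1e^{zs}\intd s\Bigr).
\]
The last factor is convex in $z$, and equals $3<c$ at $z=0$ and $c$ at $z=1$. Hence $f_m\le z(c+f_{m-1})$. As $f_0=-1$, induction gives $f_n\le c(z+\dots+z^n)=c\,S_n(q)$. Finally, $A(q)\le f_n$ by Lemma~\ref{lem:square}.
\end{proof}

\section{Analysis of the Markov Chain}
\label{sec:markov}

It remains to prove Lemma~\ref{lem:density}. We may ignore the instruction to stop, since this only adds hires. The values $r_i$ of the countdown at the beginning of step $i$ then form a Markov chain with $r_1=0$ and
\[
r_{i+1}=\begin{cases}
\ell(u_i)-1&\text{if $r_iu_i\le1$ (applicant $i$ is hired),}\\
r_i-1&\text{otherwise.}
\end{cases}
\]
Note that $r_i>0$ for $i\ge2$, and that $u_i$ is independent of $r_i$. Lemma~\ref{lem:density} is the case $m=n$ of inequality~\eqref{eq:hires} below.

\begin{lemma}
For all $m\in\{1,\dots,n\}$ and all measurable $g\colon\mathbf{R}\to[0,\infty)$,
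\begin{align}
\E\Bigl[\sum_{i=2}^m g(r_i)\Bigr]&\le\int_0^\infty g(r)\intd r,\label{eq:visits}\\
\E\Bigl[\sum_{i\le m\text{ hired}}g(u_i)\Bigr]&\le\int_0^1g(u)\Bigl(1+\frac1u\Bigr)\intd u.\label{eq:hires}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, the sum in~\eqref{eq:visits} is empty. Assume that~\eqref{eq:visits} holds for some $m$ and all~$g$. By independence, the left-hand side of~\eqref{eq:hires} equals
\[
\int_0^1g(u)\sum_{i=1}^m\Prob[r_i\le1/u]\intd u .
\]
The first term of the sum is $1$. The others add up to at most $1/u$, by~\eqref{eq:visits} for the indicator function of $(0,1/u]$. This proves~\eqref{eq:hires} for~$m$.

To obtain~\eqref{eq:visits} for $m+1$, we split $\E[\sum_{i=1}^m g(r_{i+1})]$ according to the decision in step~$i$. By~\eqref{eq:hires}, the hires contribute at most
\[
\int_0^1g(\ell(u)-1)\Bigl(1+\frac1u\Bigr)\intd u=\int_1^\infty g(s-1)\,\frac1s\intd s,
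\]
where we substituted $s=\ell(u)$ and used~\eqref{eq:ode}. A rejection requires $i\ge2$ and has probability $(1-1/s)^+$ given $r_i=s$. By~\eqref{eq:visits}, the rejections thus contribute at most
\[
\int_1^\infty g(s-1)\Bigl(1-\frac1s\Bigr)\intd s .
\]
The two bounds add up to $\int_0^\infty g(r)\intd r$, which completes the induction.
\end{proof}

\section{Conclusion}

The last proof explains the choice of $\ell$. The hiring rule removes a fraction $1/s$ of the visits to a countdown value $s$, and~\eqref{eq:ode} says that new contracts put exactly this much back. Solving~\eqref{eq:ode} with $\ell(1)=1$ gives $\ell(u)=e^{1-u}/u$, which is where the constant $e$ comes from.

Together with the lower bound of Chi and Perez-Salazar~\cite{chi}, our result places the best ratio for arbitrary known distributions between about $2.472$ and $e+1/e$. We leave open its exact value, and whether $e$ is optimal for uniform distributions.

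\end{document}
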